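# Rational Fano threefolds without cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every smooth prime Fano threefold of genus 7, mobile anticanonical boundaries are log canonical away from the lines. We deduce that over ℚ, over ℂ(t) and over many other fields there are smooth Fano threefolds that are rational but contain no cylinder. Over ℂ we obtain a rational Mori fibre space without cylinders, and a smooth projective ruled fourfold without cylinders.

## 1. Introduction

All fields have characteristic zero. A *cylinder* in a variety over a field $K$ is a nonempty open subset that is $K$-isomorphic to $Z\times\mathbb A^1$. Cheltsov, Park, Prokhorov and Zaidenberg ask whether every smooth rational Fano variety contains a cylinder [CPPZ, Question 1.3]. They conjecture that prime Fano threefolds of genus 7 do not [CPPZ, Conjecture 3.13].

The known results for smooth rational varieties are positive.

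- Over ℂ, Kishimoto, Prokhorov and Zaidenberg found cylinders in genus 12 and in special threefolds of genus 9 and 10 (see [KPZ], [CPPZ]). Virin [Vi] found them in all threefolds of genus 9 and 10.
- Alves da Silva, Figueroa, Moraga and Yáñez [AFMY] proved that every rational smooth complex Fano threefold is cylindrical, except possibly in genus 7 and for hypothetical rational threefolds of genus 4 or 6. They also proved that a general threefold of genus 7 is not of cluster type, but left its cylindricity open.
- Over an arbitrary field, a rational smooth del Pezzo surface of Picard rank one is cylindrical, and so is every form of the quintic del Pezzo threefold (Dubouloz and Kishimoto [DK1], [DK2]).

The rational projective varieties without cylinders that I know of in the literature have non-terminal singularities, such as the Du Val del Pezzo surfaces of [CPW].

A *Fano threefold of genus 7* will mean a smooth Fano threefold $X$ whose geometric Picard group is generated by $H=-K_X$, with $H^3=12$. It is embedded by $H$ in $\mathbb P^8$. Let $R\subset X$ be the union of its geometric lines. This is a surface defined over the ground field.

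**Theorem A.** *Let $X$ be any Fano threefold of genus 7 over an algebraically closed field. If $\mathcal M\subset|mH|$ is a linear system without fixed components, then $(X,\frac1m\mathcal M)$ is log canonical on $X\setminus R$.*

Inequalities of this kind are proved in [AFMY] for general $X$, at the log canonical places of anticanonical divisors of coregularity zero. A cylinder need not come from such a divisor, so we have to treat arbitrary valuations.

**Theorem B.** *Let $X$ be a Fano threefold of genus 7 over $K$, containing a cylinder $Z\times\mathbb A^1$. Then the point at infinity of a general curve $\{z\}\times\mathbb A^1$ lies on a line. If $X(K)\neq\varnothing$, then $R(K)\ne\varnothing$.*

**Theorem C.** *There is a finite set of primes $\mathcal P$ with the following property. If $K$ has a nontrivial discrete valuation with residue characteristic outside $\mathcal P$, then there is a smooth Fano threefold of genus 7 over $K$ that is $K$-rational and contains no cylinder.*

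This applies to ℚ, to all finitely generated fields, to $\mathbb Q_p$ for almost all $p$, to $\mathbb C((t))$, and to the function field of any complex variety of positive dimension. To my knowledge these are the first smooth projective rational varieties without cylinders over a field of characteristic zero.

**Theorem D.** *Over ℂ the following exist.*

1. *A rational projective fourfold with isolated terminal quotient singularities that is a Mori fibre space over $\mathbb P^1$ and contains no cylinder.*
2. *For every smooth projective curve $B$ of positive genus, a smooth projective fourfold birational to $B\times\mathbb P^3$ that contains no cylinder.*

**What is not proved.** The question and the conjecture of [CPPZ] are posed over algebraically closed fields, and there they remain open. Theorem B reduces the conjecture to cylinders whose points at infinity lie on lines. I do not exclude those.

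### Results used

For a Fano threefold $X$ of genus 7 we use the following facts. The first three are over an algebraically closed field.

- **(F1)** $X\subset\mathbb P^8$ is a scheme-theoretic intersection of quadrics and contains no plane (Iskovskikh; see [KP, §2.3]).
- **(F2)** At most three lines pass through any point of $X$ [KP, Corollary A.6].
- **(F3)** The Hilbert scheme of conics is a smooth surface [KPS, Proposition 2.3.6]. So the normal bundle of a smooth conic has degree 0 and $h^0=2$, and is $\mathcal O^{2}$ or $\mathcal O(1)\oplus\mathcal O(-1)$.
- **(F4)** $X$ is $K$-rational if and only if $X(K)\ne\varnothing$ [KP, Theorem 1.1].

Section 5 also uses Mukai's example with an action of $\mathrm{SL}_2(\mathbb F_8)$, stated there.

## 2. Theorem A implies Theorem B

The passage from a cylinder to a pair that is not log canonical is standard; compare [CPPZ, §2.1].

Shrink $Z$ so that it is smooth and the embedding extends to a morphism $\varphi\colon Z\times\mathbb P^1\to X$. Work over $\overline K$. Put $E=Z\times\{\infty\}$, and let $A$ be the log discrepancy of $E$ over $X$. The ramification divisor of $\varphi$ is $(A-1)E$. Intersecting with $\Gamma=\{z\}\times\mathbb P^1$ gives
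$$\varphi^*H\cdot\Gamma=A+1.$$

A nonconstant function on $Z$ defines a pencil $\mathcal M\subset|mH|$ without fixed components. The pullback of a general member is $\operatorname{ord}_E(\mathcal M)E$ plus a divisor pulled back from $Z$. Hence
$$\operatorname{ord}_E(\mathcal M)=m(A+1)>mA.$$
By Theorem A, $\varphi(E)\subset R$.

If $X(K)\ne\varnothing$, then $X(K)$ is dense by (F4). So $Z$ has a $K$-point $z$, and $\varphi(z,\infty)\in R(K)$. ∎

## 3. A local inequality

By the Lefschetz principle it suffices to prove Theorem A over ℂ.

Let $(\mathcal O,\mathfrak m)$ be the local ring of a smooth point $P$ of a threefold. Let $v$ be a multiple of $\operatorname{ord}_E$, where $E$ is a divisor with centre $P$, normalized by $v(\mathfrak m)=1$. Let $A$ be its log discrepancy, with the same normalization. Following [ELS], put
$$\mathfrak a_t=\{f\in\mathcal O: v(f)\ge t\},\qquad \ell(t)=\dim\mathcal O/\mathfrak a_t,\qquad \operatorname{vol}(v)=\liminf_{t\to\infty}\frac{6\ell(t)}{t^3}.$$
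We write $\operatorname{e}$ for Hilbert–Samuel multiplicity.

**Lemma 3.1.** *Let $0\neq f\in\mathfrak m$. Let $I$ be an ideal such that $v(I)\ge T>0$ and $I+(f)$ is $\mathfrak m$-primary. Then*
$$\operatorname{e}(I;\mathcal O/(f))\ge v(f)\,T^2\operatorname{vol}(v).$$

*Proof.* Write $e$ for the left side. Multiplication by $f$ embeds $\mathcal O/\mathfrak a_{t-v(f)}$ in $\mathcal O/\mathfrak a_t$, and $I^{\lceil t/T\rceil}\subset\mathfrak a_t$. Therefore
$$\ell(t)-\ell(t-v(f))=\dim\mathcal O/(\mathfrak a_t+(f))\le \frac{et^2}{2T^2}+O(t).$$
Summing over $t,\ t-v(f),\dots$ gives $\ell(t)\le et^3/(6v(f)T^2)+O(t^2)$. ∎

The next lemma refines the inequality $A^3\operatorname{vol}(v)\ge27$ that follows from [dFEM].

**Lemma 3.2.** *Let $x,y,z$ be regular parameters with $v(x)=1$. There are rational numbers $a,\alpha,\beta$ such that:*

1. *$v(y)\le\beta\le\alpha\le(a+\beta)/2\le a$, and $v(y-p(x))=\beta$ for some $p\in x\mathbb C[x]$;*
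2. *$A>1+a$ and $\operatorname{vol}(v)\ge\dfrac1{\alpha(A-1-a)}$;*
3. *some $0\ne g\in\mathfrak m$ vanishes at $P$ to order exactly $v(g)v(y)/\alpha$ on the curve $\{y=z=0\}$.*

*Proof.* The restriction of $v$ to $\mathbb C(x,y)$ is divisorial. By the Puiseux description of plane valuations [FJ, Chapter 4], it has the form
$$f\longmapsto\operatorname{ord}_xf(x,\psi(x)+\theta x^a).$$
Here $\theta$ is an indeterminate, $a\ge1$ is rational, and $\psi$ is a finite Puiseux series with exponents in $[1,a)$. Its log discrepancy is $1+a$.

Let $\psi_1,\dots,\psi_N$ be the conjugates of $\psi$, and put
$$\phi=\prod_l(y-\psi_l)\in\mathbb C[x,y],\qquad \alpha=\frac{v(\phi)}N=\frac1N\sum_l\min\{a,\operatorname{ord}(\psi-\psi_l)\}.$$
Let $\beta$ be the first non-integral exponent of $\psi$, or $\beta=a$ if there is none. Every term of the sum lies in $[\beta,a]$, and at least half of the terms equal $\beta$. Taking for $p$ the part of $\psi$ with exponents less than $\beta$, we obtain (1).

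For (3), take $g=\phi$ if $\psi\ne0$, in which case $v(y)=\operatorname{ord}\psi$. If $\psi=0$, then $v(y)=\alpha$, and we take $g=x$.

To prove (2), first let $f\in\mathbb C[x,y]$ have degree $i$ in $y$, leading coefficient $f_i(x)$, and Puiseux roots $\chi$. By Galois invariance, for every $l$,
$$v(f)=\operatorname{ord}f_i+\sum_\chi\min\{a,\operatorname{ord}(\chi-\psi_l)\}.$$
If $\psi_{l_0}$ is a conjugate closest to $\chi$, then $\operatorname{ord}(\chi-\psi_l)\le\operatorname{ord}(\psi_{l_0}-\psi_l)$ for all $l$. Averaging over $l$ gives
$$v(f)\le\operatorname{ord}f_i+i\alpha.\tag{3.1}$$

Next, extend $v$ to rational differential forms by taking their order as sections of $\Omega^\bullet(\log E)$. Then $v(df)\ge v(f)$ and $v(dx\wedge dy\wedge dz)=A$. Also $v(dx\wedge dy)\ge1+a$, because logarithmic forms pull back to logarithmic forms.

Put $c=A-1-a$. For $f\in\mathbb C[x,y,z]$, the identity $dx\wedge dy\wedge df=\partial_zf\cdot dx\wedge dy\wedge dz$ gives
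$$v(\partial_zf)\ge v(f)-c.\tag{3.2}$$
Taking $f=z$ shows that $c>0$.

Let $f$ be a nonzero linear combination of monomials $x^ky^iz^j$ with $k+i\alpha+jc<t$. Apply (3.2) $\deg_zf$ times, and then apply (3.1). This gives $v(f)<t$. So these monomials are linearly independent modulo $\mathfrak a_t$, and counting them gives $\operatorname{vol}(v)\ge1/(\alpha c)$. ∎

For $T>A$, put $n=T^2\operatorname{vol}(v)$. Lemma 3.2 gives
$$n>\frac{T^2}{\alpha(T-1-a)}\ge\frac{4(1+a)}\alpha.\tag{3.3}$$

**Proposition 3.3.** *There are regular parameters $x,y,z$ and a number $\beta\ge1$ such that*
$$v(y),\,v(z)\ge\beta\qquad\text{and}\qquad n>4+\frac4\beta .$$

*Proof.* Choose parameters with $v(x)=1$, and apply Lemma 3.2 to $(x,y,z)$ and to $(x,z,y)$. We may assume that the first ordering gives the smaller $\beta$. After subtracting polynomials in $x$ from $y$ and $z$, both have value at least $\beta$. Since $a\ge\beta\ge1$,
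$$n>\frac{4(1+a)}{\alpha}\ge\frac{8(1+a)}{a+\beta}\ge\frac{4(1+\beta)}\beta.\qquad∎$$

Together with Lemma 3.1, this sharpens the $4n^2$-inequality of Pukhlikov and Corti (see [Co]) for pairs that are not log canonical. The constant can be close to 4 only if $v$ has high contact with a smooth curve.

## 4. Proof of Theorem A

Suppose that the pair is not log canonical at a closed point $P\notin R$. Then there is a divisorial valuation $v$ with centre exactly $P$, normalized as in Section 3, such that
$$T:=v(\mathcal M)/m>A.$$
Put $n=T^2\operatorname{vol}(v)$.

Let $M_1,M_2\in\mathcal M$ be general, with local equations $g_1,g_2$. The effective cycle $\mathcal Z=M_1\cdot M_2/m^2$ has degree 12. By Lemma 3.1,
$$(\mathcal Z\cdot f)_P\ge n\,v(f)\tag{4.1}$$
for every $f\in\mathfrak m$ that meets $\mathcal Z$ properly at $P$.

### Step 1. The valuation osculates a conic

A quadric containing $X$ restricts, on the embedded tangent space $\mathbb T_PX$, to zero or to a cone with vertex $P$. No line of $X$ passes through $P$, so (F1) gives $X\cap\mathbb T_PX=\{P\}$ as sets. Applying (4.1) to a general tangent hyperplane gives $12\ge2n$.

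Take $x,y,z,\beta$ as in Proposition 3.3. Since $n\le6$, we have $\beta>2$. Put $\tau_0=\min\{3,\beta\}$. Then
$$\tau_0n>\tau_0(4+4/\beta)>12.$$

Let $\xi$ be the subscheme of length 3 with ideal $(x^3,y,z)$. It spans a plane $\Pi$, since a trisecant line would lie in $X$. Every hyperplane containing $\Pi$ has value at least $\tau_0$. By (4.1), a general such hyperplane cannot meet $\mathcal Z$ properly at $P$.

So $X\cap\Pi$ contains a curve through $P$. By (F1), $X\cap\Pi$ is then, as a scheme, a smooth conic $C$. In particular $\xi\subset C$. Put
$$\tau=v(I_C)\ge\tau_0>2,\qquad e=\tau n>12.$$

### Step 2. Numerical data along the conic

Choose new parameters with $I_C=(y,z)$, $v(y)=\tau$ and $v(x)=1$. Take $a,\alpha,g$ from Lemma 3.2 for these parameters. Thus
$$\tau\le\alpha\le a,\qquad (C\cdot g)_P=v(g)\,\tau/\alpha.$$
Define
$$\sigma=\tau^2/\alpha,\qquad h=\alpha n/T.$$

By (3.3), $h>T/(T-1-a)>1$, so $T>(1+a)h/(h-1)$. Hence
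$$e=\frac{\tau hT}\alpha>\Big(\tau+\frac\tau\alpha\Big)\frac{h^2}{h-1}.$$
Since $\tau+\tau/\alpha-(\sigma+1)=(\tau-1)(1-\tau/\alpha)\ge0$, we obtain
$$e>(\sigma+1)\frac{h^2}{h-1}.\tag{4.2}$$

Let $\mu$ be the coefficient of $C$ in $\mathcal Z$, and let $\nu=\operatorname{mult}_C(\mathcal M)/m$. Let $S$ be a general hyperplane section containing $C$, with local equation $s$. It is smooth at $P$, it contains no other component of $\mathcal Z$, and $v(s)=\tau$.

### Step 3. A lower bound for $\mu$

Choose positive integers $i,j$ with $i\tau=jv(g)$, and let $f$ be a general linear combination of $s^i$ and $g^j$. Then $v(f)\ge i\tau$ and $(C\cdot f)_P=i\sigma$. Every other component $B$ of $\mathcal Z$ satisfies
$$(B\cdot f)_P\le i(B\cdot s)_P\le i\deg B.$$
So (4.1) gives $e\le\mu\sigma+12-2\mu$. As $e>12$, it follows that
$$\sigma>2,\qquad \mu\ge\frac{e-12}{\sigma-2}.\tag{4.3}$$

### Step 4. An upper bound for $\mu$

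Blow up $C$, with exceptional divisor $G$, and denote strict transforms by tildes. The system $|H-G|$ is free and contains $\widetilde S$. From $H^2G=0$, $HG^2=-2$ and $G^3=0$, the effective cycle $\mathcal Z'=\widetilde M_1\cdot\widetilde M_2/m^2$ satisfies
$$\widetilde S\cdot\mathcal Z'=12-4\nu-2\nu^2.$$

The components of $\mathcal Z'$ that lie in $G$ and dominate $C$ have total degree $\mu-\nu^2$ over $C$. By (F3), both summands of $N_{C/X}^*\otimes\mathcal O_C(H)$ have degree at least 1. So $(H-G)|_G$ minus a fibre is nef, and these components contribute at least $\mu-\nu^2$ to the intersection number.

The point of $\widetilde S$ above $P$ is a general point of the fibre of $G$, so it lies on none of these components. Near it $\widetilde S\cong S$, and the local contribution there is
$$\delta=\frac1{m^2}\big((M_1|_S-m\nu C)\cdot(M_2|_S-m\nu C)\big)_P.$$
Therefore $\mu-\nu^2+\delta\le12-4\nu-2\nu^2$, that is,
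$$\mu+\delta+(\nu+2)^2\le16.\tag{4.4}$$

### Step 5. A lower bound for $\delta$

Write $r_+=\max\{r,0\}$. We claim that
$$\delta\ge e\,(1-\nu/h)_+^2.\tag{4.5}$$

Work in $\mathcal O_{S,P}$, and let $g_i'$ be an equation of $M_i|_S-m\nu C$. Choose positive integers $p,r$ with $rv(g)=pmT$, and put
$$d=pm,\qquad I=(g_1^p,\,g_2^p,\,g^r),\qquad J=(g_1'^{\,p},\,g_2'^{\,p}).$$
The ideal $I$ has finite colength. Lemma 3.1 gives $\operatorname e(I)=d^2e'$ with $e'\ge e$. Also $\operatorname e(J)=d^2\delta$, where the unit ideal has multiplicity zero.

For a curve germ $D\subset S$, let $(D\cdot I)$ be its intersection number with a general element of $I$. Then
$$(C\cdot I)\le r(C\cdot g)_P=dT\tau/\alpha=de/h.$$
If $D$ is defined by a general element of $J$, then $D+d\nu C$ is defined by an element of $I$. So the mixed multiplicity satisfies
$$\operatorname e(J,I)=(D\cdot I)\ge\operatorname e(I)-d\nu(C\cdot I)\ge d^2e'(1-\nu/h).$$
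Teissier's inequality $\operatorname e(J,I)^2\le\operatorname e(J)\operatorname e(I)$ [La, §1.6.B] now gives (4.5).

### Step 6. The contradiction

Put $u=h-1>0$ and $t=\sigma+1>3$. Note that $h^2/u=4+(u-1)^2/u$. By (4.2) and (4.3),
$$\mu>4+\frac{t(u-1)^2}{u(t-3)}.$$
By (4.2) and (4.5), $\delta\ge\frac tu(h-\nu)_+^2$. Since $(h-\nu)_++(\nu+2)\ge u+3$, the Cauchy–Schwarz inequality gives
$$\delta+(\nu+2)^2\ge\frac{t(u+3)^2}{t+u}.$$

Substitute both bounds in (4.4). Apply Cauchy–Schwarz again, using $u(t-3)/t+3(t+u)/t=u+3$:
$$
\begin{aligned}
12&>\frac{t(u-1)^2}{u(t-3)}+\frac{t(u+3)^2}{t+u}
\ \ge\ \frac{\big(|u-1|+\sqrt3\,(u+3)\big)^2}{u+3}\\
&\ge 12+3(u-1)+2\sqrt3\,|u-1|\ \ge\ 12 .
\end{aligned}
$$
This contradiction proves Theorem A. ∎

## 5. An automorphism with no fixed point on a line

Let $\Sigma\subset\mathbb P(\mathbb S)=\mathbb P^{15}$ be the split spinor tenfold over ℚ. Its smooth three-dimensional linear sections are Fano threefolds of genus 7.

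Under $\mathrm{Spin}_4\times\mathrm{Spin}_6=\mathrm{SL}(U)\times\mathrm{SL}(U')\times\mathrm{SL}(W)$, with $\dim U=\dim U'=2$ and $\dim W=4$, the half-spin representation decomposes as
$$\mathbb S=(U\otimes W)\oplus(U'\otimes W^*).$$
The vector representation is $(U\otimes U')\oplus\Lambda^2W$. For $(\Phi,\Psi)\in\mathbb S$, the ten equations of $\Sigma$ are
$$\langle\Phi,\Psi\rangle=0\in U\otimes U',\qquad \Lambda^2\Phi=\Lambda^2\Psi\in\Lambda^2W\cong\Lambda^2W^*.\tag{5.1}$$

Let $\lambda$ be the cocharacter that acts trivially on $U$, with weights $\pm2$ on a basis $u'_\pm$ of $U'$, and with weight $j$ on a basis $w_j$ of $W$, where $j\in\{\pm1,\pm5\}$. Reducing the weights modulo 7 gives $\mathbb S=\bigoplus_{r\in\mathbb Z/7}\mathbb S_r$, with
$$
\begin{aligned}
\mathbb S_0&=\langle u'_+\otimes w_{-5}^*,\ u'_-\otimes w_5^*\rangle,&
\mathbb S_{\pm1}&=(U\otimes w_{\pm1})\oplus\langle u'_\pm\otimes w^*_{\pm1}\rangle,\\
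\mathbb S_{\pm3}&=\langle u'_\pm\otimes w^*_{\mp1},\ u'_\mp\otimes w^*_{\mp5}\rangle,&
\mathbb S_{\pm5}&=U\otimes w_{\pm5}.
\end{aligned}
$$
Choose a hyperplane $\Lambda_r\subset\mathbb S_r$ for each $r$, and put
$$\Lambda=\bigoplus_r\Lambda_r,\qquad X=\Sigma\cap\mathbb P(\Lambda).$$
The group $\boldsymbol\mu_7$ acts on $X$ through $\lambda$.

**Proposition 5.1.** *For general $\Lambda_r$, the variety $X$ is a Fano threefold of genus 7. It has exactly four $\boldsymbol\mu_7$-fixed points, and none lies on a line.*

*Proof.* Smoothness is an open condition, so one smooth member over ℂ suffices. We use Mukai's example [Pr, Example 2.11]: the group $\mathrm{SL}_2(\mathbb F_8)$, embedded in $\mathrm{SO}_9\subset\mathrm{SO}_{10}$ by a 9-dimensional irreducible representation, acts on $\mathbb S$ and preserves a 9-dimensional subspace $\Lambda'$ for which $\Sigma\cap\mathbb P(\Lambda')$ is a smooth threefold.

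By the character table, an element $\gamma$ of order 7 has as eigenvalues on $\mathbb C^{10}$ all seventh roots of unity, together with $1,\zeta^2,\zeta^{-2}$, for a suitable primitive root $\zeta$. The weights of $\lambda$ on $\mathbb C^{10}$ are $0,0,\pm2,\pm2,\pm4,\pm6$. So $\gamma$ and $\lambda(\zeta)$ have the same eigenvalues, one of which is 1, and they are conjugate in $\mathrm{SO}_{10}$. Lifts of order 7 to $\mathrm{Spin}_{10}$ are unique, so we may assume that $\gamma=\lambda(\zeta)$.

The 7-dimensional representation $\mathbb S/\Lambda'$ is nontrivial, because $\dim\mathbb S_0=2$. Every nontrivial 7-dimensional representation of $\mathrm{SL}_2(\mathbb F_8)$ is irreducible and restricts to the regular representation of $\langle\gamma\rangle$. Thus $\Lambda'$ meets each $\mathbb S_r$ in a hyperplane, as required.

Now let the $\Lambda_r$ be general. The fixed locus is $\bigcup_r\Sigma\cap\mathbb P(\Lambda_r)$, and we compute it from (5.1).

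- For $r=0,\pm3$, a general vector has $\Phi=0$ and $\operatorname{rk}\Psi=2$, so it is not on $\Sigma$.
- For $r=\pm5$, the line $\mathbb P(\mathbb S_r)$ lies on $\Sigma$.
- For $r=\pm1$, the set $\Sigma\cap\mathbb P(\mathbb S_r)$ is the line $\mathbb P(U\otimes w_r)$ together with one further point. A general $\mathbb P(\Lambda_r)$ misses that point.

So the fixed points are $p_j=[u_j\otimes w_j]$ for $j=\pm1,\pm5$, where the $u_j\in U$ are pairwise non-proportional. A general point on the line joining two of them has $\operatorname{rk}\Phi=2$ and $\Psi=0$. Hence no such line lies on $X$.

By (F2), a line of $X$ through a fixed point would be $\boldsymbol\mu_7$-invariant. It would then contain two fixed points, which is impossible. ∎

The parameter space is a product of projective spaces over ℚ. We fix $\Lambda$ over ℚ satisfying Proposition 5.1. The four points $p_j$ are then rational.

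## 6. Proofs of Theorems C and D

### Proof of Theorem C

Use a basis of weight vectors as coordinates on $\mathbb P^{15}_{\mathbb Z}$, and let $\mathcal R$ be the closure of $R\subset X$. By Proposition 5.1, the scheme $\mathcal R\cap\bigcup_r\mathbb P(\mathbb S_r)$ has empty generic fibre. Its image in $\operatorname{Spec}\mathbb Z$ is therefore a finite set $\mathcal P$.

Let $\operatorname{val}\colon K^*\to\mathbb Z$ be a surjective valuation with residue characteristic outside $\mathcal P$. Choose $f\in K^*$ with $7\nmid\operatorname{val}(f)$, and let $s^7=f$. On $\mathbb S_r$, the map $\lambda(s)$ is $s^r$ times a diagonal matrix with entries in $K$. Hence
$$X_f=\Sigma\cap\mathbb P(\lambda(s)\Lambda)$$
is defined over $K$, and it becomes isomorphic to $X$ over $K(s)$. It contains the rational point $p_5$, so it is $K$-rational by (F4).

Suppose that $X_f$ contains a cylinder. By Theorem B, some $Q\in X_f(K)$ lies on a line. Then $Q'=\lambda(s)^{-1}Q$ lies in $R(K(s))$.

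Extend the valuation to $K(s)$. A nonzero coordinate of $Q'$ of weight $w$ has valuation in $\mathbb Z-w\operatorname{val}(f)/7$. So the coordinates of minimal valuation all have the same weight modulo 7. The reduction of $Q'$ therefore lies in $\mathcal R\cap\mathbb P(\mathbb S_r)$ for some $r$. This contradicts the choice of $\mathcal P$. ∎

In particular, for $p\notin\mathcal P$ the threefold $X_p$ is rational over ℚ and contains no cylinder even over $\mathbb Q_p$.

### Proof of Theorem D

(1) Let $f\in\mathbb C[t]$ be squarefree of degree 7. Let $\Gamma$ be the smooth projective curve $s^7=f(t)$, which has genus 15, with $\boldsymbol\mu_7$ acting by $s\mapsto\zeta s$. Put
$$V=(X_{\mathbb C}\times\Gamma)/\boldsymbol\mu_7\longrightarrow\mathbb P^1.$$
The generic fibre is $X_{1/f}$. By the preceding proof it is rational over $\mathbb C(t)$ and has no cylinder. In particular, $V$ is rational.

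The action is free outside a finite set. Linearizing (5.1), the weights on $T_{p_j}\Sigma$ are $0$, together with $i-j$ and $\pm2-i-j$ for $i\in\{\pm1,\pm5\}\setminus\{j\}$. The normal space of $X$ in $\Sigma$ carries each residue modulo 7 once. So the weights on $T_{p_j}X$ are $\pm(2,5,6)$ for $j=\pm1$ and $\pm(1,3,5)$ for $j=\pm5$.

The singularities of $V$ are thus of types
$$\tfrac17(2,5,6,\pm1),\qquad\tfrac17(1,3,5,\pm1).$$
Three of these types contain a pair of opposite weights, so all their ages exceed 1. For $\frac17(1,3,5,1)$ the ages are $\frac{10}7,\frac{13}7,\frac97,\frac{19}7,\frac{15}7,\frac{18}7$. By the Reid–Tai criterion, $V$ is terminal. It is ℚ-factorial, $-K_V$ is relatively ample, and the relative Picard rank is one. So $V\to\mathbb P^1$ is a Mori fibre space.

A cylinder in $V$ avoids the isolated singular points, and $X\times\Gamma\to V$ is étale over the smooth locus. So each affine line of the cylinder lifts to $X\times\Gamma$, where it maps to a point of $\Gamma$. The map from the cylinder to $\mathbb P^1$ therefore factors through its base. This gives a cylinder in the generic fibre, a contradiction.

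(2) Apply Theorem C to $K=\mathbb C(B)$, and let $V\to B$ be a smooth projective model of the resulting threefold. It is birational to $B\times\mathbb P^3$. Every morphism $\mathbb A^1\to B$ is constant, so a cylinder in $V$ would again give one in the generic fibre. ∎
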